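\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.27in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gt}{g_4^{\mathrm{top}}}
\newcommand{\ct}{c_4^{\mathrm{top}}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\et}{\quad\text{and}\quad}

\begin{document}

\title{Clasp numbers of differences of torus knots from signatures alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feller and Park showed that if two positive torus knots have cobordism distance~$1$ but not Gordian distance~$1$, then the $n$-fold connected self-sum of their difference has topological $4$-dimensional clasp number at least~$2n$. Their proof rests on a Heegaard Floer classification of such pairs. We give a short proof that needs neither the classification nor Floer homology, and that gives the same bound without any assumption on the cobordism distance.
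\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In~\cite{FP22}, Feller and Park exhibited arbitrarily large gaps between the $4$-dimensional clasp number $c_4$ and the $4$-ball genus $g_4$ among sums of torus knots. Their argument has two stages. The first, carried out in~\cite{FP21} with the Heegaard Floer invariant $\nu^+$, lists all pairs of torus knots that can have cobordism distance~$1$. The second computes Tristram-Levine signatures for the two infinite families and nine sporadic pairs on that list that are not related by a crossing change. This note replaces both stages by one elementary count.

We denote the reversed mirror image of a knot $J$ by $-J$, and the locally-flat versions of $g_4$ and $c_4$ by $\gt$ and $\ct$. The unknot counts as a positive torus knot.

\begin{theorem}\label{thm:main}
Let $T$ and $T'$ be distinct positive torus knots whose Gordian distance is not~$1$, let $K=T\#-T'$, and let $n\geq1$. Then
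\[
g_4(\#^nK)\geq\gt(\#^nK)\geq n \et c_4(\#^nK)\geq\ct(\#^nK)\geq 2n .
\]
If $g_4(K)=1$, then $g_4(\#^nK)=\gt(\#^nK)=n$. For the pairs
\begin{equation}\label{eq:three}
\{T_{2,7},T_{3,4}\},\quad \{T_{2,9},T_{3,5}\},\quad \{T_{3,7},T_{4,5}\},
\end{equation}
we have $g_4(\#^nK)=\gt(\#^nK)=n$ and $c_4(\#^nK)=\ct(\#^nK)=2n$.
\end{theorem}

This contains the main theorem of Feller and Park~\cite[Thm.~1.1]{FP22}, in which $g_4(K)=1$ is assumed throughout. Their construction of topologically slice examples is a separate result, which we do not revisit.

The idea is that the pairs of cobordism distance~$1$ need not be known. If the clasp number bound fails, then the signature function of $K$ takes at most two values, so the jumps of the signature functions of $T$ and $T'$ have to interlace. The early jumps for $T_{p,q}$ sit at the points $\ell/pq$ with $\ell$ divisible by neither $p$ nor $q$. Two such sequences rarely interlace, and we show directly that the pair must be one of
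\begin{equation}\label{eq:list}
\begin{gathered}
\{T_{2,2k+3},T_{2,2k+1}\}\ (k\geq0),\qquad \{T_{3,3k+2},T_{3,3k+1}\}\ (k\geq1),\\
\{T_{3,4},T_{2,5}\},\qquad \{T_{3,5},T_{2,7}\}.
\end{gathered}
\end{equation}
These pairs have Gordian distance~$1$. In particular, we obtain the following.

\begin{corollary}\label{cor:gordian}
For distinct positive torus knots $T$ and $T'$, the following are equivalent.
\begin{enumerate}
\item The pair $\{T,T'\}$ appears in~\eqref{eq:list}.
\item The Gordian distance between $T$ and $T'$ is $1$.
\item $\ct(T\#-T')\leq1$.
\end{enumerate}
\end{corollary}

The equivalence of (1) and (2) is~\cite[Cor.~1.3]{FP21}, and Feller and Park asked in \cite[Rmk.~4.3]{FP21} whether signatures suffice to prove it. Our proof shows that they do.

Beyond standard facts about knots and surfaces, we quote two results: the signature bound~\eqref{eq:genus} for $\gt$ and the Hirzebruch-Brieskorn formula~\eqref{eq:HB}. The lemmas below are known in substance, and we prove them for completeness. The new ingredient is Proposition~\ref{prop:key}.

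\section{Bounds on $g_4$ and $c_4$ from tubing}\label{sec:bounds}

We take $c_4(J)$ and $\ct(J)$ to be the least number of double points of a smooth, respectively locally-flat, normally immersed disk in $B^4$ with boundary $J$. One can also define $\ct$ by sequences of concordances and crossing changes. The trace of such a sequence is a normally immersed disk, and our upper bounds come from crossing changes, so our results hold for that definition too.

For $t\in(0,1)$ and $\omega=e^{2\pi it}$, let $\sigma_t(J)$ be the signature of $(1-\omega)V+(1-\bar\omega)V^{T}$, where $V$ is a Seifert matrix of $J$~\cite{Tri69,Lev69}. It is additive under connected sum and changes sign under mirroring. We say that $t$ is \emph{regular for $J$} if $\omega$ is not a root of the Alexander polynomial of $J$. For such $t$,
\begin{equation}\label{eq:genus}
|\sigma_t(J)|\leq 2\gt(J);
\end{equation}
see~\cite[Thm.~1.4]{Pow17}. The next lemma is folklore; compare~\cite[Sec.~2]{Liv16}.

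\begin{lemma}\label{lem:tube}
In either category, a knot that bounds a normally immersed disk in $B^4$ with $k_+$ positive and $k_-$ negative double points has $4$-ball genus at most $\max\{k_+,k_-\}$.
\end{lemma}

\begin{proof}
Join two double points of opposite sign by an arc in the surface that misses the other double points. Delete a small disk from the transverse sheet at each end, and glue in the normal circle bundle over the arc. (Normal bundles exist in the locally-flat category by~\cite[Sec.~9.3]{FQ90}.) The result is oriented because the signs are opposite. Repeat this $\min\{k_+,k_-\}$ times, and then replace the two local sheets at each remaining double point by a Hopf band. We have made $\max\{k_+,k_-\}$ moves, and each raises the genus by one.
\end{proof}

The following bound is due to Feller and Park~\cite[Sec.~2]{FP22}. We prove it by adding twist knots, following an idea of Livingston~\cite[Cor.~3]{Liv04}; see also~\cite{Fel14}.

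\begin{lemma}\label{lem:clasp}
If $t$ and $u$ are regular for $J$, then $\sigma_t(J)-\sigma_u(J)\leq2\ct(J)$.
\end{lemma}

\begin{proof}
Let $A$ be the twist knot with Seifert matrix $\left(\begin{smallmatrix}-1&1\\0&-h\end{smallmatrix}\right)$. Its Hermitian form at $\omega$ is negative definite when $h|1-\omega|^2>1$. So, for large $h$, both $t$ and $u$ are regular for $A$ and $\sigma_t(A)=\sigma_u(A)=-2$. Having unknotting number one, $A$ bounds a disk with a single double point.

Take a disk for $J$ with $k=\ct(J)$ double points, of which $k_1$ have the same sign as the double point for $A$ and $k_2$ have the opposite sign. By Lemma~\ref{lem:tube}, the sum of $J$ with $k$ copies of $A$ has $\gt\leq k_1+k$, and the sum of $J$ with $k$ copies of $-A$ has $\gt\leq k_2+k$. Hence~\eqref{eq:genus} gives
\[
2k-\sigma_u(J)\leq2(k_1+k)\et 2k+\sigma_t(J)\leq2(k_2+k).
\]
Adding these inequalities proves the lemma.
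\end{proof}

\section{Theorem~\ref{thm:main} via interlacing and braid identities}\label{sec:proof}

The lower bounds in Theorem~\ref{thm:main} come from the following statement.

\begin{proposition}\label{prop:key}
Let $\{T,T'\}$ be a pair of distinct positive torus knots that does not appear in~\eqref{eq:list}, and let $K=T\#-T'$. Then there are irrational $t,u\in(0,1)$ with $\sigma_t(K)-\sigma_u(K)\geq4$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}
We assume Proposition~\ref{prop:key} for now and begin with the crossing changes. These are known~\cite{Fel14,FP21,FP22}; for $\{T_{3,7},T_{4,5}\}$ we pass through the same knot as~\cite[Fig.~1]{FP22}.

\begin{lemma}\label{lem:braids}
Every pair in~\eqref{eq:list} is related by one crossing change. Every pair in~\eqref{eq:three} is related by two crossing changes of opposite sign.
\end{lemma}

\begin{proof}
Let $a,b,c$ be the first three Artin generators. Recall that the full twists
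\[
z=(ab)^3=a^2ba^2b=ba^2ba^2\et (abc)^4=z\,cba^2bc
\]
are central in the braid groups on three and four strands, respectively, and that $(ab)^2=a^2ba$. In each line below, deleting the bracketed square is a positive-to-negative crossing change. The resulting closure, identified by conjugation and Markov destabilization, is on the right.
\[
\begin{array}{lll}
T_{2,2k+3}: & a^{2k+3}=a^{2k+1}[a^2] & \longrightarrow\ T_{2,2k+1}\\[2pt]
T_{3,3k+2}: & (ab)^{3k+2}=z^k[a^2]ba & \longrightarrow\ T_{3,3k+1}\\[2pt]
T_{3,4}: & (ab)^4=azb=a^3ba^2[b^2] & \longrightarrow\ T_{2,5}\\[2pt]
T_{3,5}: & (ab)^5=a^2zba=a^4ba^2[b^2]a & \longrightarrow\ T_{2,7}\\[2pt]
T_{3,7}: & (ab)^7=abz^2=abz\,ba^2b\,[a^2] & \longrightarrow\ L\\[2pt]
T_{4,5}: & (abc)^5=ab(abc)^4c=abz\,c\,ba^2b\,[c^2] & \longrightarrow\ L
\end{array}
\]
Here $L$ is the closure of the $3$-braid $abz\,ba^2b$. The first four lines cover~\eqref{eq:list}. The pairs in~\eqref{eq:three} are connected through $T_{2,5}$, $T_{2,7}$, and $L$, respectively, by following one arrow forwards and one backwards.
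\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:gordian}]
Suppose that $\{T,T'\}$ is not in~\eqref{eq:list}; by Lemma~\ref{lem:braids}, this holds whenever the Gordian distance is not~$1$. Take $t$ and $u$ from Proposition~\ref{prop:key}. They are regular for $\#^nK$, since its Alexander polynomial vanishes only at roots of unity, and
\[
\sigma_t(\#^nK)-\sigma_u(\#^nK)\geq4n.
\]
Lemma~\ref{lem:clasp} yields $\ct(\#^nK)\geq2n$. One of the two signatures has absolute value at least $2n$, so~\eqref{eq:genus} yields $\gt(\#^nK)\geq n$. If $g_4(K)=1$, then also $g_4(\#^nK)\leq n$.

The pairs in~\eqref{eq:three} are not in~\eqref{eq:list}, so these lower bounds apply to them. For these pairs, Lemma~\ref{lem:braids} turns $K$ into the slice knot $T'\#-T'$ by two crossing changes of opposite sign. Thus $K$ bounds a smooth disk with one double point of each sign. It follows that $c_4(\#^nK)\leq2n$ and, by Lemma~\ref{lem:tube}, that $g_4(\#^nK)\leq n$.

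In the corollary, $(1)\Rightarrow(2)$ is Lemma~\ref{lem:braids}, $(2)\Rightarrow(3)$ is clear, and $(3)\Rightarrow(1)$ is the first paragraph with $n=1$.
\end{proof}

\subsection{Interlacing of signature jumps}
Let $2\leq p<q$ be coprime, and set $m=pq$. For real $x\geq0$, let $N(x)$ be the number of integers in $[1,x]$ divisible by neither $p$ nor $q$. Thus
\[
N(x)=\fl{x}-\fl{x/p}-\fl{x/q}\quad\text{for }x<m.
\]
Let $S=\{i/p+j/q\mid 0<i<p,\ 0<j<q\}$. For irrational $t\in(0,1)$, the Hirzebruch-Brieskorn formula~\cite{Bri66}, \cite[Prop.~5.1]{GG05} reads
\begin{equation}\label{eq:HB}
-\sigma_t(T_{p,q})=\#\big(S\cap(t,t+1)\big)-\#\big(S\smallsetminus(t,t+1)\big).
\end{equation}
We use it in the following form; compare~\cite[Lem.~3.2]{FP22}.

\begin{lemma}\label{lem:count}
There is a right-continuous step function $f\colon(0,1)\to\Z$ that equals $-\sigma_t(T_{p,q})/2$ at irrational $t$ and satisfies $f(t)\leq N(mt)$, with equality for $mt<p+q$. At $mt=p+q$ we have $f(t)=N(mt)-2$.
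\end{lemma}

\begin{proof}
Set $f(t)=N(mt)-2\,\#(S\cap(0,t])$. Since $\min S=(p+q)/m$, only the comparison with the signature needs proof. By the Chinese remainder theorem, reduction modulo~$1$ maps $S$ bijectively onto the set of fractions $\ell/m\in(0,1)$ with $p\nmid\ell$ and $q\nmid\ell$. As $S$ is symmetric about $1$, half of it lies in $(0,1)$. So, for irrational~$t$,
\begin{align*}
N(mt)&=\#\big(S\cap(1,1+t)\big)+\#\big(S\cap(0,t)\big),\\
-\sigma_t(T_{p,q})/2&=\#\big(S\cap(1,1+t)\big)-\#\big(S\cap(0,t)\big),
\end{align*}
where the second line follows from~\eqref{eq:HB}. Subtracting finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $f$ and $f'$ be the functions associated with distinct positive torus knots $T$ and $T'$, where the unknot is assigned the zero function. Suppose that no $t,u$ as in the statement exist. The integer-valued function $f-f'$ vanishes near~$0$, and any two of its values differ by at most~$1$. After possibly exchanging the knots, we therefore have
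\begin{equation}\label{eq:interlace}
0\leq f-f'\leq1\quad\text{on }(0,1).
\end{equation}
We show that $\{T,T'\}$ appears in~\eqref{eq:list}.

A non-trivial $T_{p,q}$ has value $1$ at $1/pq$, and it has value $N(3)\geq2$ at $3/pq$ unless it is $T_{2,3}$. Hence, if one of the knots is trivial, the other is $T_{2,3}$. From now on, let $T=T_{p,q}$ and $T'=T_{p',q'}$ with $2\leq p<q$ and $2\leq p'<q'$. Define $m'$ and $N'$ for $T'$ as above, and set $r=m/m'$. Evaluating~\eqref{eq:interlace} at $k/m'$ and at $\ell/m$, Lemma~\ref{lem:count} gives
\begin{align}
N'(k)&\leq N(rk) &&\text{for integers }0<k<p'+q',\label{eq:L}\\
N(\ell)&\leq N'(\ell/r)+1 &&\text{for integers }0<\ell<p+q.\label{eq:U}
\end{align}

Taking $k=1$ shows $r\geq1$. Suppose that $r=1$. The sums $p+q$ and $p'+q'$ then differ, since a sum and a product determine a pair. The smaller sum $s$ is coprime to $m=m'$, so $N$ and $N'$ both increase by $1$ at $s$. By Lemma~\ref{lem:count}, one of $f$ and $f'$ jumps by $-1$ at $s/m$ and the other by $+1$, which contradicts~\eqref{eq:interlace}. Hence $r>1$.

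\smallskip\noindent\emph{Case $p=p'$.}
Set $d=q-q'>0$, and let $q<\ell<q+p$. Then $\ell/r=\ell-d\ell/q<\ell-d$, so~\eqref{eq:U} gives $N(\ell)-N'(\ell-d-1)\leq1$. Since $q\leq\ell<2q$ and $q'\leq\ell-d-1<2q'$, each of these two counts omits exactly one non-multiple of $p$, namely $q$ and $q'$, respectively. Therefore
\[
\text{at most one of }\ \ell-d,\ \dots,\ \ell\ \text{ is not a multiple of }p.
\]
For $\ell=q+1$ the exception is $q$. So $p\mid q+1$, and either $d=1$ or $d=p=2$. If $p\geq4$, then $\ell=q+3$ gives a contradiction, because $p$ divides neither $q+2$ nor $q+3$. What remains are the two infinite families in~\eqref{eq:list}.

\smallskip\noindent\emph{Case $p>p'$.}
As $r>1$, inequality~\eqref{eq:U} implies $N(\ell)\leq N'(\ell-1)+1$. For $\ell=jp'+1$ with $\ell<p+q$ and $j<q'$, this says
\[
j+\fl{\frac{jp'}{q'}}\leq\fl{\frac{jp'+1}{p}}+\fl{\frac{jp'+1}{q}}.
\]
Taking $j=1$ gives $p=p'+1$, and then $j=2$ gives $q\leq2p'+1\leq q'$. Together with $p'q'<(p'+1)q$, this leaves two possibilities.
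\begin{itemize}
\item $q=2p'+1$ and $q'\leq2p'+3$. Now $j=3$ is allowed, and it gives $q'>3p'$. So $p'=2$ and $q'=7$, and the pair is $\{T_{3,5},T_{2,7}\}$.
\item $q=2p'$ and $q'=2p'+1$, so that $r=(2p'+2)/(2p'+1)$. If $p'>2$, then $\ell=2p'+3$ violates~\eqref{eq:U}, because $N(\ell)=2p'$ and $N'(\ell/r)\leq N'(2p'+1)=2p'-2$. So $p'=2$, and the pair is $\{T_{3,4},T_{2,5}\}$.
\end{itemize}

\smallskip\noindent\emph{Case $p<p'$.}
We derive a contradiction by bounding $r$ from both sides. The $i$-th positive integer not divisible by $p$ is $v_i=i+\fl{(i-1)/(p-1)}$. Thus
\[
(p-1)v_i\leq pi-1,\quad\text{with equality if }i\equiv1\!\!\pmod{p-1}.
\]
Let $k$ be the largest integer below $p'$ with $k\equiv1\pmod{p-1}$, so that $p\leq k<p'\leq k+p-1$. Since $N'(k)=k$, inequality~\eqref{eq:L} gives $v_k\leq rk$.

Next, set $j=\fl{q'/p'}\geq1$ and $i=q'+1-j$, so that $N'(q')=i-2$. Note that $r(q'+1)<q$, because $p(q'+1)<p'q'$. If $v_i<r(q'+1)$, then $N(v_i)=i$ and $N'(v_i/r)\leq i-2$, contrary to~\eqref{eq:U}. Hence $r(q'+1)\leq v_i$. The two bounds on $r$ yield
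\begin{equation}\label{eq:squeeze}
p-\frac1k\leq(p-1)r\leq p-\frac{pj+1}{q'+1},
\end{equation}
and therefore
\[
k(pj+1)\leq q'+1\leq(j+1)p'\leq(j+1)(k+p-1).
\]
But the first term minus the last is $(p-1)\big(j(k-1)-1\big)\geq0$. So $j=1$ and $k=2$, and equality holds throughout, also in~\eqref{eq:squeeze}. This means $p=2$, $p'=3$, $q'=5$, and $r=3/2$, which is impossible since $r=2q/15$.
\end{proof}

\end{document}
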